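\documentclass{amsart}
\usepackage[left=3cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator\GG{G}
\DeclareMathOperator\E{E}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\Frac{Frac}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\ad{ad}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\LL{\mathcal L}
\newcommand\OO{\mathcal O}
\newcommand\g{\mathfrak g}
\let\mf\mathfrak
\let\ph\varphi
\let\sm\smallsetminus
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Subgroups of simply laced Chevalley groups]
{Subgroups of simply laced Chevalley groups containing the group over a subring}
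\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Chevalley groups, subgroup lattice, sandwich classification, quasi-algebraic extension, root elements, free products}

\begin{abstract}
We study the groups lying between $\E_P(\Phi,K)$ and $\GG_P(\Phi,R)$, where $K\subseteq R$ are commutative rings and $\Phi$ is simply laced of rank at least $2$. By a theorem of A.~V.~Stepanov, they admit the standard description only if $R$ is quasi-algebraic over $K$. We show that the converse is false, even for finite extensions of polynomial rings. We prove that it is true for every semilocal ring $K$, and for every finitely generated extension of a Noetherian ring once the rank is large. For $\SL_n$ the standard description holds for all finite extensions of degree less than $n(n-1)/2$, and fails for some extension of each degree $d\ge n^2-1$.
\end{abstract}

\maketitle

\section*{Introduction}

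Fix an extension $K\subseteq R$ of commutative unital rings, an irreducible root system $\Phi$ of rank at least~$2$, and a weight lattice $P$. The subject of this article is the lattice $\LL$ of all groups lying between the elementary group $\E_P(\Phi,K)$ and the Chevalley group $\GG_P(\Phi,R)$. This lattice is called \emph{standard} if for each $H\in\LL$ there is a unique ring $S$, $K\subseteq S\subseteq R$, with
$$
\E_P(\Phi,S)\le H\le N_{\GG_P(\Phi,R)}\bigl(\E_P(\Phi,S)\bigr).
$$

For doubly laced root systems no condition on the extension is needed. A.~V.~Stepanov~\cite{StepStandard} proved that $\LL$ is standard whenever $2$ is invertible. In characteristic~$2$ a modified description was found by A.~Bak and Stepanov~\cite{BakStep} for symplectic groups, and by Ya.~N.~Nuzhin and Stepanov~\cite{NuzhStep} for all groups of types $B_l$ and~$C_l$, $l\ge3$. These results rest on an identity with constants that has no counterpart in types $A_l$, $D_l$, $E_l$.

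In the simply laced case the answer depends on the extension. Call $R$ \emph{quasi-algebraic} over $K$ if each element of $R$ is a root of a polynomial over $K$ whose coefficients generate the unit ideal of $K$. Integral extensions are the main example. Stepanov showed that $\LL$ can be standard only for quasi-algebraic extensions~\cite{StepGL,StepFree}, and the question whether this condition is sufficient goes back to these papers. Sufficiency was established for algebraic field extensions by Nuzhin~\cite{Nuzhin}, and for the fraction field of a principal ideal domain by Nuzhin and A.~V.~Yakushevich~\cite{NuzhYak}. For the general linear group R.~A.~Shmidt~\cite{Shmidt} treated the fraction field of a Dedekind domain. In these theorems either $K$ is a field, or the two rings have the same field of fractions.

We answer the question in the negative, and prove that the answer becomes positive over semilocal rings and in large rank. Define a number $m(\Phi)$ by the table
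$$
\begin{array}{c|ccccc}
\Phi & A_l\ (l\ge2) & D_l\ (l\ge4) & E_6 & E_7 & E_8\\ \hline
m(\Phi) & l(l+1)/2 & l(l-1)/2 & 16 & 27 & 36
\end{array}
$$
Our results hold for all weight lattices, with no restriction on the characteristic or on the size of the residue fields.
\begin{enumerate}
\item Quasi-algebraicity is not sufficient. For $\Phi=A_{n-1}$, any field $k$, and any $d\ge n^2-1$, the lattice of the finite extension $k[t^d]\subseteq k[t]$ is not standard (Theorem~\ref{counter}).
\item If $K$ is semilocal, then $\LL$ is standard if and only if $R$ is quasi-algebraic over $K$ (Corollary~\ref{cor:semilocal}).
\item If $R$ is generated as a $K$-module by fewer than $m(\Phi)$ elements, then $\LL$ is standard (Corollary~\ref{cor:degree}). By~(1), in type $A_l$ this bound is asymptotically optimal up to a factor of~$2$.
\item A finitely generated extension of a Noetherian ring is quasi-algebraic if and only if $\LL$ is standard for all simply laced $\Phi$ of sufficiently large rank (Corollary~\ref{cor:rank}).
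\end{enumerate}
The positive assertions all come from one statement, Theorem~\ref{main}. The method also shows that over a number field $F$ of degree less than $m(\Phi)$, any subgroup of $\GG_P(\Phi,\OO_F)$ that virtually contains $\GG_P(\Phi,\Z)$ is arithmetic (Corollary~\ref{cor:arith}). This settles a family of cases of M.~Nori's problem on discrete groups containing a lattice of a smaller Lie group, for which see~\cite{CV}.

The key observation is that two conjugates of $\E(\Phi,S)$ inside $H$ either define the same rational structure on the Lie algebra, or are in completely general position: every root element of one is opposite to every root element of the other. A single vanishing matrix entry excludes the second possibility. We produce such an entry by linear algebra when the degree is small, and by a continued fraction when the ring is semilocal.

The article is arranged in the following way. In \S\ref{sec:notation} we fix notation, and in \S\ref{sec:prelim} we collect known facts. The observation above is proved in \S\ref{sec:rational} and applied to integral domains in \S\ref{sec:domains}. In \S\ref{sec:main} we pass to arbitrary rings and derive the corollaries. The counterexamples and the remaining problems are in \S\ref{sec:examples}.

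\section{Main notation}\label{sec:notation}

From now on $\Phi$ is simply laced, irreducible, of rank at least $2$, and $(\alpha,\alpha)=2$ for all roots. The simple roots $\alpha_i$ are numbered as in Bourbaki, and $\theta$ is the highest root. We write $G$ and $E$ for the \emph{adjoint} group scheme of type $\Phi$ and its elementary subgroup, and $U$ for the unipotent radical of the standard Borel subgroup. For an ideal $I$ of a ring $T$, the kernel of $G(T)\to G(T/I)$ is denoted by $G(T,I)$. The normal closure of a subgroup $D$ in a group $H$ is denoted by $D^H$.

Let $\g$ be the Lie ring spanned over $\Z$ by a Chevalley system $e_\alpha$ and the coroots $h_\alpha=[e_\alpha,e_{-\alpha}]$. Put $\g(T)=\g\otimes T$. Let $\kappa$ be the invariant symmetric bilinear form on $\g$ with $\kappa(e_\alpha,e_{-\alpha})=1$. The group $G$ acts on $\g$, preserving the bracket and $\kappa$, and
\begin{equation}\label{action}
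x_\alpha(c)z=z+c[e_\alpha,z]-c^2\kappa(e_\alpha,z)e_\alpha .
\end{equation}
In every characteristic this action is faithful on points and on the Lie algebra of $G$. Hence it identifies $G$ with a closed subgroup scheme of $\SL(\g)$, see~\cite[Theorem~5.3.5]{Conrad}. In particular, an element of $G(R)$ lies in $G(S)$, for a subring $S$, precisely when its matrix entries lie in $S$.

For $g\in G(R)$ let $K[g]$ be the $K$-algebra generated by the elements $\kappa(e_\alpha,ge_\beta)$, $\alpha,\beta\in\Phi$.

\begin{lem}\label{entries}
We have $g\in G(K[g])$.
\end{lem}

\begin{proof}
The generators of $K[g]$ are the root coordinates of the vectors $ge_\beta$. The Cartan component of a bracket $[z,z']$ is an integral bilinear expression in the root coordinates of $z$ and $z'$. Each $e_\beta$ has the form $\pm[e_\gamma,e_\delta]$, so $ge_\beta\in\g(K[g])$. These vectors generate $g\g$ as a Lie ring.
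\end{proof}

Let $E(K)\le H\le G(R)$. The set $S=\{c\in R\mid x_\alpha(c)\in H\}$ does not depend on $\alpha$, because the Weyl group is transitive on $\Phi$. It is a $K$-algebra by the formula $[x_\alpha(a),x_\beta(b)]=x_{\alpha+\beta}(\pm ab)$, valid for $\alpha+\beta\in\Phi$. We call $S$ the \emph{level} of $H$.

A \emph{subquotient} of the extension $K\subseteq R$ is a pair of domains
$$
K'=K/(K\cap\mf q)\ \subseteq\ T'=T/\mf q,
$$
where $T\subseteq R$ is a finitely generated $K$-subalgebra and $\mf q$ is a prime ideal of $T$. Its \emph{degree} is $[\Frac T':\Frac K']$. All subquotients of a quasi-algebraic extension have finite degree.

\section{Preliminary results}\label{sec:prelim}

We shall use the following known theorems.

\begin{prop}\label{known}
Let $T$ be a commutative ring.
\begin{itemize}
\item[(a)] The group $E(T)$ is normal in $G(T)$ {\rm(\cite{Taddei})}.
\item[(b)] A nontrivial subgroup of $G(T)$ normalized by $E(T)$ contains $x_\alpha(I)$, for all $\alpha$, where $I$ is some nonzero ideal of $T$ {\rm(\cite{VasNormal,Abe}; the center of $G(T)$ is trivial by~\cite{AbeHurley})}.
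\item[(c)] If $k\subseteq F$ are finite fields and $E(k)\le H\le G(F)$, then $E(k')\le H\le G(k')$ for an intermediate field $k'$ {\rm(\cite{BGL}, see also~\cite{Nuzhin})}.
\item[(d)] For a field $k$ there is $1\ne g\in E(k[t])$ such that $\langle E(k),g\rangle$ is the free product $E(k)*\langle g\rangle$ {\rm(\cite{StepFree})}.
\end{itemize}
\end{prop}

Item (d) is needed only for the necessity of quasi-algebraicity. The next lemma is a familiar centralizer computation, which we include in the form required later.

\begin{lem}\label{centralizer}
Let $u\in G(T)$ commute with all $x_{\alpha_i}(1)$. Suppose that $T$ is reduced, or that $u\in G(T,I)$ with $I^2=0$. Then $u\in x_\theta(T)$.
\end{lem}

\begin{proof}
For each root $\gamma\ne\theta$ there is an $i$ with $\gamma+\alpha_i\in\Phi\cup\{0\}$.

In the first case we may assume that $T$ is an algebraically closed field, since a root subgroup is a closed subscheme. The regular unipotent element $\prod x_{\alpha_i}(1)$ lies in only one Borel subgroup, so $u$ lies in that subgroup. All simple roots are trivial on the toral part of $u$, whence $u=\prod_{\gamma>0}x_\gamma(c_\gamma)$. Take $\gamma$ of least height with $c_\gamma\ne0$. If $\gamma+\alpha_i\in\Phi$, then $[x_{\alpha_i}(1),u]$ has coordinate $\pm c_\gamma$ at this root, which is impossible. So $\gamma=\theta$.

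In the second case $G(T,I)=\Lie(G)\otimes_\Z I$, where $\Lie(G)$ is spanned by the $e_\gamma$ and the coweight lattice. The nonzero component of $u$ of least height is killed by all $\ad e_{\alpha_i}$. Its height is not $0$, since the $\alpha_i$ form a basis dual to the coweight lattice. So it equals $\sum e_\gamma\otimes c_\gamma$, and $[e_{\alpha_i},e_\gamma]\otimes c_\gamma=0$ for all $i$ and $\gamma$. For $\gamma\ne\theta$ one of these brackets is $\pm e_{\gamma+\alpha_i}$ or $h_{\alpha_i}$. Both are primitive vectors of $\Lie(G)$, as the rank is at least~$2$. Hence $c_\gamma=0$ for $\gamma\ne\theta$.
\end{proof}

Let $F$ be a field. A \emph{root element} is a vector in the orbit $\Omega(F)=G(F)e_\theta$. This orbit contains all $e_\alpha$ and is stable under $F^*$. For $y=ge_\alpha$ put $\exp(cy)=gx_\alpha(c)g^{-1}$; by~\eqref{action} this depends only on $cy$. Let $\g^i(y)$ be the image under $g$ of the sum of the weight spaces of weights $\mu$ with $(\mu,\alpha)\ge i$. This filtration depends only on the line $Fy$, and $\g^2(y)=Fy$. We recall the standard geometry of root elements, cf.~\cite{Timmesfeld}.

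\begin{itemize}
\item[R1.] The lines $Fy$ are the $F$-points of a flag variety of $G$, embedded as a closed subvariety of $\mathbb P(\g)$. Hence $\Omega(F)\cap\g(k)=\Omega(k)$ for a subfield $k$. Also, for $\delta\in G(k[t])$ the leading coefficient of the vector polynomial $\delta e_\beta$ belongs to $\Omega(k)$.
\item[R2.] By the Bruhat decomposition, each pair $x,y\in\Omega(F)$ is $G(F)$-conjugate to a pair $e_\alpha,ce_\beta$. The number $(\alpha,\beta)$ is the largest $i$ with $y\in\g^i(x)$. The pair is called \emph{collinear}, \emph{special}, or \emph{opposite} if this number is $1$, $-1$, or $-2$, respectively. It is opposite exactly when $\kappa(x,y)\ne0$, and special exactly when $\kappa(x,y)=0\ne[x,y]$.
\item[R3.] If $x,y$ are collinear, then $x+y\in\Omega(F)$ and $\exp(x+y)=\exp(x)\exp(y)$; moreover, $y=[x,z]$ for some special pair $x,z$. If $x,y$ are special, then $[x,y]$ is a root element collinear with both, and $[\exp(ax),\exp(by)]=\exp(ab[x,y])$.
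\item[R4.] The collinearity graph on $\Omega(F)$ is connected. If $[x,y]=0$ and $Fx\ne Fy$, then $y$ is $\kappa$-orthogonal to $\g^1(x)$ but does not commute with all of $\g^1(x)$.
\end{itemize}

By R2, the formulas in R3 are checked in a subsystem $A_2$. Likewise R4 reduces to two properties of $\Phi$. Any two roots are joined by a chain of roots with consecutive inner products $1$; and if $\alpha\ne\beta$, $(\alpha,\beta)\ge0$, then some root $\gamma$ has $(\gamma,\alpha)=1$ and $(\gamma,\beta)=-1$.

\section{Rational root elements}\label{sec:rational}

In this section and the next, $S$ is a domain, $k=\Frac S$, $F$ is a field containing $k$, and $H$ is a subgroup of $G(F)$. For $y\in\Omega(F)$ consider the $S$-module
$$
L(y)=\{c\in F\mid \exp(scy)\in H\text{ for all }s\in S\}.
$$
Clearly $L(hy)=L(y)$ for $h\in H$, and $L(cy)=c^{-1}L(y)$. By R3,
\begin{equation}\label{product}
L(x)L(y)\subseteq L([x,y])\quad\text{for a special pair }x,y.
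\end{equation}
In both sections we assume that
\begin{equation}\label{star}
0\ne L(e_\alpha)\subseteq k\quad\text{for all }\alpha\in\Phi.
\end{equation}
This holds, for instance, if $H$ contains $E(S)$ and has level $S$.

Let $V$ be the set of $y\in\Omega(F)$ with $L(y)\cap k\ne0$. It is stable under $H$ and under $k^*$. By R3 it is closed under brackets of special pairs. It is also closed under sums of collinear pairs, since two nonzero $S$-submodules of $k$ have nonzero intersection. The following lemma is in the spirit of L.~N.~Vaserstein's work on full subgroups~\cite{VasFull}.

\begin{lem}\label{modules}
For $x\in\Omega(k)$ we have $0\ne L(x)\subseteq k$. For $x,x'\in\Omega(k)$ there is $c\in k^*$ with $cL(x)\subseteq L(x')$.
\end{lem}

\begin{proof}
First we show that $\Omega(k)\subseteq V$. Suppose that $g\in E(k)$ satisfies $ge_\alpha\in V$ for all $\alpha$, and let $g'=gx_\beta(c)$, $c\in k^*$. If $(\alpha,\beta)\ge0$, then $g'e_\alpha=ge_\alpha$. If $(\alpha,\beta)=-1$, then $g'e_\alpha=ge_\alpha\pm c\,ge_{\alpha+\beta}$ is the sum of a collinear pair from $V$. Finally, $g'e_{-\beta}=\pm[g'e_\gamma,g'e_\delta]$ with $\gamma+\delta=-\beta$, and both vectors in the bracket are already known to lie in $V$. By induction $E(k)e_\alpha\subseteq V$, and $\Omega(k)=k^*E(k)e_\alpha$.

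If $x,x'\in\Omega(k)$ are collinear, write $x'=[x,z]$ with $z\in\Omega(k)$ as in R3, and take $0\ne c\in L(z)\cap k$. Then $cL(x)\subseteq L(x')$ by~\eqref{product}. The second assertion follows by connectedness. With $x'=e_\alpha$ it gives $L(x)\subseteq k$.
\end{proof}

Thus condition~\eqref{star} is preserved when $H$ is conjugated by an element of $G(k)$. Moreover,
\begin{equation}\label{scalar}
x\in\Omega(k),\ cx\in V\quad\Longrightarrow\quad c\in k.
\end{equation}

\begin{lem}\label{key}
If $x\in\Omega(k)$, $y\in V$, and $\kappa(x,y)=0$, then $y\in\Omega(k)$.
\end{lem}

\begin{proof}
Suppose first that $x$ and $y$ are collinear. Conjugating by $G(k)$, assume that $x=e_\theta$. Then
$$
y=y_1+ce_\theta,\qquad y_1=\sum_{(\gamma,\theta)=1}c_\gamma e_\gamma\ne0 .
$$
For each $\gamma$ in this sum, $\kappa(e_{\theta-\gamma},y)=0$ and $[e_{\theta-\gamma},y]=\pm c_\gamma e_\theta$. This bracket is zero or lies in $V$, so $c_\gamma\in k$ by~\eqref{scalar}. By R3 and R1, $y_1=y-ce_\theta$ belongs to $\Omega(k)$, and it is collinear with $e_\theta$. Apply R2 over $k$ to this pair. After another conjugation, $y=ce_\alpha+ae_\beta$ with $a\in k^*$ and $(\alpha,\beta)=1$. Now $\kappa(e_{\beta-\alpha},y)=0$ and $[e_{\beta-\alpha},y]=\pm ce_\beta$. Hence $c\in k$ as well, and $y\in\Omega(k)$.

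If $x,y$ are special, then $z=[x,y]\in V$ is collinear with both. Apply the first case to $x,z$ and then to $z,y$.

Finally, let $[x,y]=0$. If $Fx=Fy$, use~\eqref{scalar}. Otherwise note that $\g^1(x)$ is spanned by elements of $\Omega(k)$. By R4 one of them forms a special pair with $y$, and the previous case applies.
\end{proof}

\begin{prop}\label{zero}
If $h\in H$ and $\kappa(x,hx')=0$ for some $x,x'\in\Omega(k)$, then $h\in G(k)$.
\end{prop}

\begin{proof}
We have $h\Omega(k)\subseteq V$, so $hx'\in\Omega(k)$ by Lemma~\ref{key}. If $x''\in\Omega(k)$ is collinear with $x'$, then $\kappa(hx',hx'')=0$, and the same lemma gives $hx''\in\Omega(k)$. By connectedness $h\Omega(k)\subseteq\Omega(k)$. It remains to apply Lemma~\ref{entries}.
\end{proof}

\section{Subgroups over an integral domain}\label{sec:domains}

We give two conditions under which $H\le G(k)$, and then compare the entries of $H$ with $S$ itself.

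\begin{lem}\label{curve}
Let $[F:k]<m(\Phi)$ and $y\in\Omega(F)$. Then there is a nonconstant $u(t)\in U(k[t])$ with $u(0)=1$ and $\kappa(y,u(t)y)=0$.
\end{lem}

\begin{proof}
\textbf{Type $A_{n-1}$.} Here $\g=\mf{sl}_n$, $\kappa$ is the trace form, and $y=vw$ for a column $v$ and a row $w$ over $F$ with $wv=0$. Strictly upper triangular matrices over $k$ form a space of dimension $m(\Phi)$. Hence one of them, $A\ne0$, satisfies $wAv=0$. For $u=1+tA$ we get
$$
\operatorname{tr}(y\,uyu^{-1})=(wuv)(wu^{-1}v)=0 .
$$

\textbf{Types $D_l$, $E_6$, $E_7$, $E_8$.} Take the simple root $\alpha_l$, $\alpha_1$, $\alpha_7$, $\alpha_2$, respectively. Let $\Delta$ consist of the roots whose coefficient at this simple root exceeds half of the corresponding coefficient of $\theta$. Then $|\Delta|=m(\Phi)$; for $E_8$ there are $28$ roots with coefficient $2$ and $8$ with coefficient $3$. The sum of two roots from $\Delta$ is never a root. We claim that for $A=\sum_{\beta\in\Delta}a_\beta e_\beta$ and $u(t)=\prod_{\beta\in\Delta}x_\beta(ta_\beta)$,
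\begin{equation}\label{square}
\kappa(y,u(t)y)=-t^2\kappa(A,y)^2 .
\end{equation}
This suffices, because the $k$-linear map $A\mapsto\kappa(A,y)$ from $k^\Delta$ to $F$ has a nonzero kernel.

With $y=ge_\theta$, formula~\eqref{square} is an identity in the torsion-free ring $\Z[G][t,a_\beta]$. So we may verify it over $\mathbb C$, where $u(t)=\exp(t\ad A)$.

Let us show that $(\ad A)^4=0$. Otherwise a sum $\sigma=\beta_1+\dots+\beta_4$ of roots from $\Delta$ is a difference of two weights of $\g$. Since $(\beta_i,\beta_j)\ge0$, we have $(\sigma,\sigma)\ge8$. This forces the $\beta_i$ to be pairwise orthogonal and $\sigma=2\mu$ with $\mu\in\Phi$. Then $(\mu,\beta_i)=1$, so $\mu-\beta_1-\beta_2$ and $\mu-\beta_3-\beta_4$ are roots with sum zero. We may assume that the first is positive. Then the root $\mu-\beta_1=\beta_2+(\mu-\beta_1-\beta_2)$ lies in $\Delta$. Its sum with $\beta_1$ is a root, a contradiction.

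Odd powers of $\ad A$ are skew-symmetric with respect to $\kappa$, and $\kappa(y,y)=0$. Therefore the left side of~\eqref{square} equals
$$
\tfrac12t^2\kappa\bigl(y,[A,[A,y]]\bigr)=\tfrac12t^2\kappa\bigl(A,[y,[y,A]]\bigr).
$$
Finally, $[y,[y,A]]=-2\kappa(y,A)y$ by~\eqref{action}.
\end{proof}

\begin{prop}\label{small}
If $S$ is infinite and $[F:k]<m(\Phi)$, then $H\le G(k)$.
\end{prop}

\begin{proof}
Let $h\in H$. Take $u(t)$ from Lemma~\ref{curve} for $y=he_\theta$, and put $\delta(t)=h^{-1}u(t)h$. The root coordinates of $u(t)$ lie in $tk[t]$. By~\eqref{star}, $u(c)\in H$ for all $c$ in some nonzero ideal of $S$. For these $c$ we have $\delta(c)\in H$ and $\kappa(e_\theta,\delta(c)e_\theta)=0$, so $\delta(c)\in G(k)$ by Proposition~\ref{zero}. The ideal is infinite, and hence $\delta(t)\in G(k[t])$.

Since $\delta$ is not constant, neither is some vector $\delta(t)e_\beta$. Its leading coefficient $z$ lies in $\Omega(k)$ by R1. The group $U$ fixes $e_\theta$, so
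$$
\kappa(e_\theta,h\delta(t)e_\beta)=\kappa(e_\theta,u(t)he_\beta)=\kappa(e_\theta,he_\beta)
$$
does not depend on $t$. Thus $\kappa(e_\theta,hz)=0$, and $h\in G(k)$ by Proposition~\ref{zero}.
\end{proof}

In the next proposition the degree is arbitrary. As in the field case~\cite{Nuzhin,Bashkirov}, we look for a relation between two opposite root subgroups. We write $t_{12}(a)$ and $t_{21}(a)$ for the elementary matrices in $\SL_2$.

\begin{prop}\label{local}
Let $K$ be a subring of $S$ such that $E(K)\le H$ and $F$ is algebraic over $\Frac K$. Suppose that $K$ is an infinite field or has nonzero Jacobson radical. Then $H\le G(k)$.
\end{prop}

\begin{proof}
Consider the products
\begin{equation}\label{word}
W(X)=t_{12}(a_m)\,t_{21}(b_mX)\cdots t_{12}(a_1)\,t_{21}(b_1X),\qquad a_i,b_i\in K.
\end{equation}
The first column of $W$ is $(f_m,Xg_m)^{\mathsf T}$, where
$$
f_0=1,\quad g_0=0,\qquad g_i=g_{i-1}+b_if_{i-1},\quad f_i=f_{i-1}+a_iXg_i .
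$$
Conversely, let $f_m,g_m\in K[X]$ be any polynomials with $f_m(0)=1$, $\deg f_m\le m$, $\deg g_m\le m-1$. Run the recursion backwards by Euclid's algorithm:
$$
a_i=\frac{[X^i]f_i}{[X^{i-1}]g_i},\quad f_{i-1}=f_i-a_iXg_i,\qquad
b_i=\frac{[X^{i-1}]g_i}{[X^{i-1}]f_{i-1}},\quad g_{i-1}=g_i-b_if_{i-1}.
$$
Here $[X^i]$ denotes the coefficient of $X^i$. Call the pair $(f_m,g_m)$ \emph{regular} if all the denominators are units of $K$. In that case the algorithm ends with $(1,0)$, so the pair comes from a product~\eqref{word}. A product in which all $a_i,b_i$ are units gives a regular pair.

Put $W_0=t_{21}(X)$ and $W_{j+1}=W_j\,t_{12}(1)\,W_j^{-1}$. The lower left entry of $W_j$ is $\pm X^{2^j}$. The matrix $t_{12}(1)W_j$ has the form~\eqref{word} with $m=2^j$ and all $a_i,b_i=\pm1$. So for each $m=2^j$ there is a regular pair $(f,\pm X^{m-1})$.

Let $h\in H$, $x=e_\alpha$, $y=he_\beta$, and $r=\kappa(x,y)$. By Lemma~\ref{entries} it suffices to prove that $r\in k$, and we may assume $r\ne0$. Multiplying $y$ by a nonzero element of $K$, we make $r$ integral over $K$ while keeping $\exp(Ky)\le H$. Choose $m=2^j$ and a monic $p\in K[X]$ of degree $m-1$ with $p(r)=0$. Consider the two pairs
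$$
\bigl(f+\varepsilon cX,\ \pm c^{m-1}p(X/c)\bigr),\qquad\varepsilon=0,1.
$$
They depend polynomially on $c$, and both become $(f,\pm X^{m-1})$ at $c=0$. Hence both are regular for every $c$ in the Jacobson radical of $K$. If $K$ is a field, both are regular for all but finitely many $c$. In either case we can fix a nonzero $c\in K$ for which they are regular.

By R2 there is a root homomorphism $\ph\colon\SL_2(F)\to G(F)$ with $\ph(t_{12}(a))=\exp(ax)$ and $\ph(t_{21}(br))=\exp(by)$. Take the product $W$ belonging to one of our two pairs, and put $q=\ph(W(cr))\in H$. Since $p(r)=0$, the matrix $W(cr)$ is upper triangular, with upper left entry
$$
\lambda_\varepsilon=f(cr)+\varepsilon c^2r .
$$
Thus $qx=\lambda_\varepsilon^2x$, so $\kappa(x,qx)=0$, and $q\in G(k)$ by Proposition~\ref{zero}. The nonzero space $\g^1(x)/\g^2(x)$ is defined over $k$, and $q$ acts on it by the scalar $\lambda_\varepsilon$. Hence $\lambda_0,\lambda_1\in k$, and $r=c^{-2}(\lambda_1-\lambda_0)\in k$.
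\end{proof}

\begin{prop}\label{conductor}
Suppose that $E(S)\le H\le G(k)$ and that $H$ has level $S$. Then for every $h\in H$ the ring $S$ contains a nonzero ideal of $S[h]$.
\end{prop}

\begin{proof}
Let $x=e_\alpha$, $y=he_\beta$, and $r=\kappa(x,y)\ne0$. Then $L(x)=L(y)=S$. By R2, $x=ge_\alpha$ and $y=r\,ge_{-\alpha}$ for some $g\in G(k)$. Put $z=ge_\gamma$, where $(\gamma,\alpha)=1$. The pairs $y,z$ and $x,[y,z]$ are special, and $[x,[y,z]]=rz$. By~\eqref{product},
$$
L(z)\subseteq L([y,z])\subseteq L(rz)=r^{-1}L(z).
$$
By Lemma~\ref{modules}, $\mf a=cL(z)$ is a nonzero ideal of $S$ for some $c\in k^*$, and we have shown that $r\mf a\subseteq\mf a$. Take the product of these ideals over the finitely many nonzero generators $r$ of $S[h]$. It is a nonzero ideal of $S$ that is stable under $S[h]$.
\end{proof}

\section{Distribution of subgroups}\label{sec:main}

\begin{thm}\label{main}
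Let $\Phi$ be an irreducible simply laced root system of rank at least $2$, and let $K\subseteq R$ be commutative rings. Suppose that every subquotient $K'\subseteq T'$ has finite degree and satisfies at least one of the following conditions:
\begin{itemize}
\item[(a)] its degree is less than $m(\Phi)$;
\item[(b)] $K'$ is a field or has nonzero Jacobson radical.
\end{itemize}
Then for every weight lattice $P$ and every group $H$ between $\E_P(\Phi,K)$ and $\GG_P(\Phi,R)$ there is a unique ring $S$, $K\subseteq S\subseteq R$, such that
$$
\E_P(\Phi,S)\le H\le N_{\GG_P(\Phi,R)}\bigl(\E_P(\Phi,S)\bigr).
$$
The image of $H$ in the adjoint group lies between $E(S)$ and $G(S)$.
\end{thm}

\begin{proof}
The main point is the following claim:
\begin{equation}\label{claim}
\text{for every }g\in G(R)\text{ the group }\langle E(K),g\rangle\text{ has level }K[g].
\end{equation}
Suppose that it fails for some $g$. Put $T=K[g]$ and $H=\langle E(K),g\rangle\le G(T)$. Call an ideal $I$ of $T$ \emph{good} if the image of $H$ in $G(T/I)$ contains $E(T/I)$. Since the level is a $K$-algebra, this means that for each of the finitely many generators $r$ of $T$, some element of $H$ is congruent to $x_\theta(r)$ modulo $I$. These congruences involve only finitely many elements of $I$. Hence, by Zorn's lemma, there is a maximal member among the ideals that are not good.

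Replace $T$, $K$, $g$, and $H$ by their images modulo this ideal. Now the level $S$ of $H$ differs from $T=K[g]$, and every nonzero ideal of $T$ is good.

\smallskip
(1) \emph{The ring $S$ contains no nonzero ideal of $T$.} Suppose that $I\subseteq S$ is such an ideal, and let $c\in T$. Since $I$ is good, $H$ contains an element $h=x_\alpha(c)u$ with $u\in G(T,I)\le G(S)$. By Proposition~\ref{known}(a),
$$
x_\alpha(c)E(S)x_\alpha(-c)=hE(S)h^{-1}\le H .
$$
So $H$ contains $[x_\alpha(c),x_\beta(1)]=x_{\alpha+\beta}(\pm c)$ whenever $\alpha+\beta\in\Phi$. Thus $S=T$, a contradiction.

\smallskip
(2) \emph{The ring $T$ is a domain.} Otherwise choose nonzero ideals $I,J$ with $IJ=0$, taking $I=J$ if $T$ is not reduced. The groups $G(T,I)$ and $G(T,J)$ commute. Since $J$ is good, $E(T)\le H\cdot G(T,J)$. Therefore $H\cap G(T,I)$ is normalized by $E(T)$. By Proposition~\ref{known}(b) and step~(1), this intersection is trivial. So $H$ embeds in $G(T/I)$, and $S\cap I=0$.

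Let $c\in T$. Since $I$ is good, there is $h=x_\theta(c)u\in H$ with $u\in G(T,I)$. The element $h$ commutes with all $x_{\alpha_i}(1)$, because it does so modulo $I$. Hence $u$ commutes with them too. By Lemma~\ref{centralizer}, $u=x_\theta(c')$ with $c'\in I$, and so $c+c'\in S$. We conclude that $S\to T/I$ is an isomorphism.

The embedding of $H$ in $G(T/I)$ now takes $E(S)$ onto the normal subgroup $E(T/I)$. Hence $g$ normalizes $E(S)$. Write $g=g_0u$ with $g_0\in G(S)$ and $u\in G(T,I)$. Then $u$ normalizes $E(S)$, and
$$
[u,E(S)]\le E(S)\cap G(T,I)=1 .
$$
By Lemma~\ref{centralizer}, $u\in x_\theta(T)$. As $u$ also commutes with $x_\beta(1)$ for $\beta+\theta\in\Phi$, it is trivial. So $g\in G(S)$ and $T=S$, a contradiction.

\smallskip
(3) By step (2), the pair $K\subseteq T$ is a subquotient of the original extension. Put $k=\Frac S$ and $F=\Frac T$. If $K$ is finite, then $F$ is a finite field, and $g\in G(S)$ by Proposition~\ref{known}(c). This contradicts $S\ne T$. If $K$ is infinite, then $H\le G(k)$, by Proposition~\ref{small} in case~(a) and by Proposition~\ref{local} in case~(b). By Proposition~\ref{conductor}, $S$ then contains a nonzero ideal of $S[g]=T$, contrary to step~(1). This proves~\eqref{claim}.

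\smallskip
Now let $H$ be as in the theorem. Let $\pi\colon\GG_P(\Phi,R)\to G(R)$ be the natural map, and let $S$ be the level of $\pi(H)$. By~\eqref{claim} and Lemma~\ref{entries}, $E(S)\le\pi(H)\le G(S)$. Hence $H_0=H\cap\pi^{-1}(E(S))$ is normal in $H$. The groups $H_0$ and $\E_P(\Phi,S)$ have the same image under $\pi$, and the kernel of $\pi$ is central. So they have the same commutator subgroup, cf.~\cite[\S2]{NuzhStep}. Since $\E_P(\Phi,S)$ is perfect, it equals $[H_0,H_0]$ and is a normal subgroup of $H$.

For uniqueness put $D=\E_P(\Phi,K)$. By the commutator formula, the normal closure of $D$ in $\E_P(\Phi,S)$ is the whole group. Hence any ring $S$ as in the statement satisfies
\begin{equation}\label{closure}
D^H=\E_P(\Phi,S)=D^{D^H},
\end{equation}
and $S$ is recovered as the level of $\pi(D^H)$.
\end{proof}

Equality~\eqref{closure} also gives Stepanov's obstruction~\cite{StepGL,StepFree}, which we record in our terminology.

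\begin{lem}\label{obstruction}
Suppose that for some subquotient $K'\subseteq T'$ there is a subgroup $1\ne X\le E(T')$ with $\langle E(K'),X\rangle=E(K')*X$. Then $\LL$ is not standard. In particular, $\LL$ is not standard if $R$ is not quasi-algebraic over $K$.
\end{lem}

\begin{proof}
Let $T'=T/\mf q$, and let $H\in\LL$ be the preimage of the free product in $\E_P(\Phi,T)$. The normal closure of $E(K')$ in $E(K')*X$ is the free product of the conjugates $E(K')^x$, $x\in X$. It is not normally generated by one of its factors. So $D^H\ne D^{D^H}$, and~\eqref{closure} fails.

Suppose that $r\in R$ violates quasi-algebraicity. The coefficients of all polynomials vanishing at $r$ generate a proper ideal of $K$. Indeed, finitely many such polynomials can be multiplied by powers of the variable and added without mixing their coefficients. If $\mf m$ is a maximal ideal containing this ideal, then $K[r]$ maps onto $(K/\mf m)[t]$. Now apply Proposition~\ref{known}(d).
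\end{proof}

\begin{cor}\label{cor:semilocal}
Let $K$ be semilocal. Then $\LL$ is standard if and only if $R$ is quasi-algebraic over $K$.
\end{cor}

\begin{proof}
A semilocal domain is a field or has nonzero Jacobson radical. Apply Theorem~\ref{main} and Lemma~\ref{obstruction}.
\end{proof}

\begin{cor}\label{cor:degree}
The lattice $\LL$ is standard in each of the following cases:
\begin{enumerate}
\item $K$ is arbitrary and $R$ is generated as a $K$-module by fewer than $m(\Phi)$ elements;
\item $K$ is a Noetherian domain of dimension $1$, and $R$ lies in a field extension of $\Frac K$ of degree less than $m(\Phi)$.
\end{enumerate}
\end{cor}

\begin{proof}
Consider a subquotient $T/\mf q$. In case (1) the prime $\mf q$ lies under a prime of $R$, so the degree is less than $m(\Phi)$. In case (2) the same bound is clear for $\mf q=0$. If $\mf q\ne0$, then $K'$ is a field, and $T'$ is a field by the Krull--Akizuki theorem. Being a finitely generated $K'$-algebra, $T'$ has finite degree.
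\end{proof}

\begin{cor}\label{cor:rank}
Let $K$ be Noetherian and let $R$ be a finitely generated $K$-algebra. The following are equivalent:
\begin{enumerate}
\item $R$ is quasi-algebraic over $K$;
\item $\LL$ is standard for all simply laced $\Phi$ of sufficiently large rank;
\item $\LL$ is standard for some simply laced $\Phi$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{obstruction} only (1)$\Rightarrow$(2) needs proof. For each generator of $R$ choose a polynomial as in the definition of quasi-algebraicity, and let $d$ be the product of their degrees. All residue field extensions of $R$ over $K$ have degree at most $d$.

It suffices to show that $R_{\mf p}$ is integral over $K_{\mf p}$ for each nonmaximal prime $\mf p$ of $K$. Indeed, every prime over $\mf p$ of an intermediate ring then lies under a prime of $R$. So a subquotient has degree at most $d$ unless $K'$ is a field, and Theorem~\ref{main} applies as soon as $m(\Phi)>d$.

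Integrality can be checked modulo the finitely many minimal primes of $R$, so let $R$ be a domain. The integral closure $B$ of $K$ in $\Frac R$ is a Krull domain by the Mori--Nagata theorem. If $r\in R$ is not integral over $K_{\mf p}$, then $r\notin B_{\mf P}$ for some prime $\mf P$ over $\mf p$. Choose a maximal ideal $\mf M\supset\mf P$ and an element $a\in(\mf M\cap K)\sm\mf p$.

For each $N$, the element $a^Nr\in R$ is not in $B_{\mf M}$, and it is a root of a polynomial over $B_{\mf M}$ with an invertible coefficient. Over an integrally closed local domain such an element has its inverse in the domain~\cite[Theorem~67]{Kaplansky}. So $r^{-1}\in\bigcap_N a^NB_{\mf M}$. This intersection is zero in a Krull domain, a contradiction.
\end{proof}

Since condition~\eqref{star} does not require $H$ to contain all of $E(S)$, we also obtain a statement about subgroups of finite index.

\begin{cor}\label{cor:arith}
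Let $F$ be a number field with $[F:\Q]<m(\Phi)$. If a subgroup $H\le\GG_P(\Phi,\OO_F)$ contains a finite index subgroup of $\GG_P(\Phi,\Z)$, then $H$ is commensurable with $\GG_P(\Phi,\OO_k)$ for a subfield $k$ of $F$.
\end{cor}

\begin{proof}
Isogenies preserve arithmetic groups, so we may work in the adjoint group. Let $k_\alpha$ be the $\Q$-span of $\{c\mid x_\alpha(c)\in H\}$. Then $1\in k_\alpha$, and $k_\alpha k_\beta\subseteq k_{\alpha+\beta}$ for $\alpha+\beta\in\Phi$. Hence all $k_\alpha$ are equal to one field $k$, and $H$ contains all $x_\alpha(N\OO_k)$ for some integer $N>0$. Thus~\eqref{star} holds with $S=\OO_k$. By Proposition~\ref{small}, $H\le G(k)\cap G(\OO_F)=G(\OO_k)$. By a theorem of J.~Tits~\cite{Tits}, the groups $x_\alpha(N\OO_k)$ generate a subgroup of finite index in $G(\OO_k)$.
\end{proof}

\section{Examples concerning integral extensions}\label{sec:examples}

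We now show that finiteness of the degrees alone does not suffice in Theorem~\ref{main}. The proof is a ping-pong argument at the place $t=\infty$. K.~Tsouvalas~\cite{Tsouvalas} uses similar vectors with monomial coordinates to embed free products of linear groups over a valued field in linear groups of larger dimension. Here the dimension stays fixed and the ring is enlarged.

\begin{thm}\label{counter}
Let $k$ be a field, $n\ge3$, and $d\ge n^2-1$. Let $K\subseteq R$ be one of the extensions
\begin{enumerate}
\item $k[t^d]\subseteq k[t]$;
\item $k[t]\subseteq F[t]$, where $F$ is a simple field extension of $k$ of degree $d$.
\end{enumerate}
Then there is an infinite group $X\le\SL_n(R)$ of transvections such that the images of $\SL_n(K)$ and $X$ in $\PGL_n(R)$ generate their free product. Consequently, for $\Phi=A_{n-1}$ and any weight lattice, $\LL$ is not standard, although $R$ is a free $K$-module of rank $d$.
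\end{thm}

\begin{proof}
Put $\eta=t$ in case (1), and let $\eta$ generate $F$ over $k$ in case (2). Equip $\Frac R$ with the absolute value $|f|=2^{\deg f}$, and use the maximum norm for vectors and matrices. In both cases $|\eta|\ge1$ and
\begin{equation}\label{nocancel}
\Bigl|\sum_{j=0}^{d-1}c_j\eta^j\Bigr|\ge\max_j|c_j|\qquad(c_j\in K).
\end{equation}
Indeed, in case (1) the nonzero summands have distinct degrees modulo $d$. In case (2) their leading coefficients are linearly independent over $k$.

Number the coordinates from $0$ to $n-1$. Define a column $v$ and a row $w$ by
$$
v_j=\eta^j,\qquad w_i=\eta^{ni}\quad(i\ge1),\qquad w_0=-\sum_{i=1}^{n-1}\eta^{(n+1)i}.
$$
Then $wv=0$. We claim that
\begin{equation}\label{estimate}
|w\gamma v|\ge\|\gamma\|\quad\text{for every nonscalar }\gamma\in\SL_n(K).
\end{equation}

Regard $\eta$ for a moment as a variable. The products $w_iv_j$ are divisible by $\eta^n$, and their degrees take all values from $n$ to $n^2+n-2$. So they span the same space as the monomials of these degrees. Therefore
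$$
wMv=\eta^n\sum_{j=0}^{n^2-2}\lambda_j(M)\eta^j,
$$
where the $\lambda_j$ are $n^2-1$ independent linear forms over $k$ in the entries of $M$. They vanish on scalar matrices, and so they span all forms with this property. Write $\gamma=\gamma_{00}\cdot1+M$. The entries of $M$ are values of such forms at $\gamma$, and~\eqref{nocancel} gives $1\le\|M\|\le|w\gamma v|$. If $|\gamma_{00}|>\|M\|$, then $|\det\gamma|=|\gamma_{00}|^n>1$, which is false. This proves~\eqref{estimate}.

Choose $N$ with $2^N>\|v\|\,\|w\|$, and put
$$
X=\{1+s\,vw\mid s\in t^NR\},\qquad B=\{\xi\in(\Frac R)^n\mid \|\xi-v\|<\|w\|^{-1}\}.
$$
All vectors in $B$ have norm $\|v\|$. Let $\xi\in B$, let $\gamma\in\SL_n(K)$ be nonscalar, and let $\tau=1+s\,vw\in X$ with $s\ne0$. Since $|w\gamma(\xi-v)|<\|\gamma\|$, inequality~\eqref{estimate} gives $|w\gamma\xi|\ge\|\gamma\|$. With $c=s\,w\gamma\xi$ we obtain
$$
\tau\gamma\xi=c\,(v+c^{-1}\gamma\xi),\qquad \|c^{-1}\gamma\xi\|\le\frac{\|v\|}{|s|}<\|w\|^{-1}.
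$$
Thus $\tau\gamma\xi\in cB$ with $|c|>1$.

It follows that any product $\tau_m\gamma_m\cdots\tau_1\gamma_1$ of such elements, $m\ge1$, increases the norm of $v$. It is therefore not scalar, since the scalars in $\SL_n(R)$ are roots of unity. Every nontrivial element of the free product is conjugate to an element of one factor or to a product of this shape. This proves the first assertion.

The rings $K$ and $R$ are Euclidean, so $\SL_n(K)$ and $\SL_n(R)$ are elementary. The second assertion now follows from Lemma~\ref{obstruction}.
\end{proof}

By Lemma~\ref{obstruction}, the lattice is also nonstandard for any extension having one of these pairs as a subquotient. An example is $\Z[t^d]\subseteq\Z[t]$ with $d\ge n^2-1$.

Let $d(\Phi)$ be the least number of module generators of a finite extension with a nonstandard lattice, and put $d(\Phi)=\infty$ if there is no such extension. Corollary~\ref{cor:degree} and Theorem~\ref{counter} give
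$$
\frac{n(n-1)}2\le d(A_{n-1})\le n^2-1 .
$$
In the other simply laced types we have proved only the lower bound $d(\Phi)\ge m(\Phi)$. Our examples also say nothing about $K=\Z$, because they use a nonarchimedean absolute value in which $K$ is discrete and unbounded. So the following questions are left open.

\begin{problem}
Find $d(A_l)$ exactly. Is $d(\Phi)$ finite for $\Phi=D_l$ and $E_l$?
\end{problem}

\begin{problem}
Does Corollary~{\rm\ref{cor:arith}} hold for number fields of arbitrary degree?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Abe}
E.~Abe, \emph{Normal subgroups of Chevalley groups over commutative rings}, Contemp. Math. \textbf{83} (1989), 1--17.

\bibitem{AbeHurley}
E.~Abe and J.~F. Hurley, \emph{Centers of Chevalley groups over commutative rings}, Comm. Algebra \textbf{16} (1988), 57--74.

\bibitem{BakStep}
A.~Bak and A.~V. Stepanov, \emph{Subring subgroups of symplectic groups in characteristic 2}, St.~Petersburg Math. J. \textbf{28} (2017), no.~4, 465--475.

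\bibitem{Bashkirov}
E.~L. Bashkirov, \emph{On subgroups of the special linear group of degree 2 over an infinite field}, Sb. Math. \textbf{187} (1996), no.~2, 175--192.

\bibitem{BGL}
N.~Burgoyne, R.~Griess, and R.~Lyons, \emph{Maximal subgroups and automorphisms of Chevalley groups}, Pacific J. Math. \textbf{71} (1977), no.~2, 365--403.

\bibitem{CV}
I.~Chatterji and T.~N. Venkataramana, \emph{Discrete linear groups containing arithmetic groups}, J. \'Ec. polytech. Math. \textbf{12} (2025), 1605--1632.

\bibitem{Conrad}
B.~Conrad, \emph{Reductive group schemes}, Autour des sch\'emas en groupes, Vol.~I, Panor. Synth\`eses \textbf{42/43}, Soc. Math. France, 2014, 93--444.

\bibitem{Kaplansky}
I.~Kaplansky, \emph{Commutative rings}, revised ed., Univ. of Chicago Press, 1974.

\bibitem{Nuzhin}
Ya.~N. Nuzhin, \emph{Groups contained between groups of Lie type over different fields}, Algebra Logic \textbf{22} (1983), 378--389.

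\bibitem{NuzhStep}
Ya.~N. Nuzhin and A.~V. Stepanov, \emph{Subgroups of Chevalley groups of types $B_l$ and $C_l$ containing the group over a subring, and corresponding carpets}, arXiv:1812.03735.

\bibitem{NuzhYak}
Ya.~N. Nuzhin and A.~V. Yakushevich, \emph{Intermediate subgroups of Chevalley groups over a field of fractions of a ring of principal ideals}, Algebra Logic \textbf{39} (2000), no.~3, 199--206.

\bibitem{Shmidt}
R.~A. Shmidt, \emph{Subgroups of the general linear group over the field of quotients of a Dedekind ring}, Zap. Nauchn. Sem. LOMI \textbf{94} (1979), 119--130.

\bibitem{StepGL}
A.~V. Stepanov, \emph{Nonstandard subgroups between $\mathrm E_n(R)$ and $\mathrm{GL}_n(A)$}, Algebra Colloq. (2004), no.~3, 321--334.

\bibitem{StepFree}
A.~V. Stepanov, \emph{Free product subgroups between Chevalley groups $\mathrm G(\Phi,F)$ and $\mathrm G(\Phi,F[t])$}, J. Algebra \textbf{324} (2010), no.~7, 1549--1557.

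\bibitem{StepStandard}
A.~V. Stepanov, \emph{Subring subgroups in Chevalley groups with doubly laced root systems}, J. Algebra \textbf{362} (2012), 12--29.

\bibitem{Taddei}
G.~Taddei, \emph{Normalit\'e des groupes \'el\'ementaires dans les groupes de Chevalley sur un anneau}, Contemp. Math. \textbf{55} (1986), 693--710.

\bibitem{Timmesfeld}
F.~G. Timmesfeld, \emph{Abstract root subgroups and simple groups of Lie-type}, Monogr. Math. \textbf{95}, Birkh\"auser, 2001.

\bibitem{Tits}
J.~Tits, \emph{Syst\`emes g\'en\'erateurs de groupes de congruence}, C. R. Acad. Sci. Paris S\'er. A \textbf{283} (1976), 693--695.

\bibitem{Tsouvalas}
K.~Tsouvalas, \emph{Nonarchimedean discrete groups and quasi-isometric doubles of free groups}, arXiv:2610.16291.

\bibitem{VasFull}
L.~N. Vaserstein, \emph{On full subgroups of Chevalley groups}, Tohoku Math. J. \textbf{37} (1985), 423--454.

\bibitem{VasNormal}
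L.~N. Vaserstein, \emph{On normal subgroups of Chevalley groups over commutative rings}, Tohoku Math. J. \textbf{38} (1986), 219--230.

\end{thebibliography}
\end{document}
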